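# A short proof of the Ma–Ning theorem on graphs with two odd cycle lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Ning proved that a graph with exactly two odd cycle lengths, other than the pair $\{3,5\}$, has chromatic number $\max\{3,\omega\}$. We give a short proof that uses only textbook facts. It includes the case of lengths $\{5,7\}$ and the case of a single odd cycle length, both of which the original proof imports from earlier papers.

## 1. Introduction

Graphs are finite and simple, and $L(G)$ denotes the set of odd cycle lengths of $G$.

Gyárfás [6] proved that $\chi(G)\le 2|L(G)|+2$ and characterised equality. By his result and Wang's [12], $\chi(G)=\max\{3,\omega(G)\}$ when $|L(G)|=1$. Wang also settled the case $L(G)=\{3,5\}$, where this formula fails for the wheel with five spokes. Camacho and Schiermeyer [3] proved $\chi(G)\le4$ when $L(G)=\{k,k+2\}$ with $k\ge5$. Kaiser, Rucký and Škrekovski [7] proved $\chi(G)=3$ when $L(G)=\{5,7\}$. Ma and Ning [9] then settled all remaining pairs:

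- if $L(G)=\{3,3+2l\}$ with $l\ge2$, then $\chi(G)=\max\{3,\omega(G)\}$;
- if $L(G)=\{k,k+2l\}$ with $k\ge5$ and $l\ge1$, then $\chi(G)=3$.

The lower bounds are trivial, so both statements are contained in the following theorem.

**Theorem 1.** *If $|L(G)|\le2$ and $L(G)\ne\{3,5\}$, then $\chi(G)\le\max\{3,\omega(G)\}$.*

The only proof I know of is the one in [9]. It goes through more than forty claims. It also relies on results of Gyárfás and Wang, on Voss's theorem about odd cycles with two chords, and on the $\{5,7\}$ theorem and a precolouring extension theorem from [7]. Recent work of Wang, Chen and Xu [13] uses the Ma–Ning theorem as a black box. Bai, Grzesik, Li and Prorok [1, Lemma 5.4] show that every 3-connected non-bipartite graph other than $K_4$ and the Petersen graph has cycles of lengths $1$ and $3$ modulo $4$. This covers 3-connected graphs with $l$ even.

**What is new.** The contribution is the proof, which consists of two independent propositions.

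**Proposition 2.** *If $G\neq K_4$ is 4-critical and $|L(G)|\le2$, then $L(G)=\{k,k+2\}$ for some $k$.*

**Proposition 3.** *No 4-critical graph $G$ has $L(G)=\{k,k+2\}$ with $k\ge5$.*

The main saving comes from using a non-separating *even* cycle in Proposition 2. A path that closes odd cycles with both arcs of this cycle can join a given vertex to at most three others, and this leads quickly to a 3-colouring. One argument thus handles all $l\ge2$, with or without triangles. The longest part of [9], which proves 3-connectivity and that any two odd cycles share two vertices, is replaced by two short steps needed only for $l=1$.

**Borrowed ideas.** Finding a non-separating cycle by maximising a component of its complement goes back to Tutte [11]; see also [2, 10]. Steps 1 and 2 of Section 3 adapt a lemma of Gao, Li, Ma and Xie [5] from 3-connected graphs to critical graphs. Lemma 6 is a form of a result of Krusenstjerna-Hafstrøm and Toft [8]. Section 4 shares with [9] the use of a non-separating odd cycle, the colouring at the start of Step 4, and the device of adding the lengths of two complementary cycles. Everything we need from these sources is proved below.

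## 2. Preliminaries

For an induced subgraph $H$, let $N(H)$ be the set of vertices outside $H$ with a neighbour in $H$. Let $N_H(z)$ be the set of neighbours of $z$ in $H$. A path *through* $H$ has both ends outside $H$ and a non-empty interior inside $H$. The length $|P|$ of a path or cycle is its number of edges.

A graph is *$r$-critical* if it has chromatic number $r$ and all its proper subgraphs are $(r-1)$-colourable. We use the following standard facts, for $r\in\{4,5\}$.

**(F1)** An $r$-critical graph has minimum degree at least $r-1$, no two vertices with the same neighbourhood, and no separating clique. In particular, it is 2-connected.

**(F2)** (Dirac [4].) If $\{u,v\}$ separates an $r$-critical graph $G$, then $uv\notin E(G)$ and $G-\{u,v\}$ has exactly two components. Indeed, in $(r-1)$-colourings one component must force $u$ and $v$ to have equal colours, and another must force different colours. By criticality there is no third.

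**(F3)** Among any three vertices of a connected graph, not necessarily distinct, some two are joined by an even path. To see this, 2-colour a spanning tree.

**Proof of Theorem 1 from Propositions 2 and 3.** The hypothesis passes to subgraphs, so by the propositions every 4-critical subgraph of $G$ is a $K_4$. This proves the theorem when $\chi(G)\le4$.

Otherwise we may assume that $G$ is 5-critical. It contains a copy $X$ of $K_4$. By (F1), $G-X$ is connected and every vertex of $X$ has a neighbour in it. By (F3), two vertices of $X$ are joined through $G-X$ by a path of even length $q\ge2$. Then $3,q+1,q+3\in L(G)$, contrary to the hypothesis. ∎

**Lemma 4.** *Let $H$ be connected and 3-colourable. Write $a\sim b$ if all $a$–$b$ paths in $H$ have the same parity. Then $\sim$ is an equivalence relation. Moreover, $H$ has a 3-colouring in which each class receives at most two colours, and equivalent vertices have the same colour exactly when the paths between them are even.*

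**Proof.** All $a$–$b$ paths traverse the same blocks, entering and leaving each at the same vertices. In a bipartite block, the ends of a path determine its parity. In a non-bipartite block, any two distinct vertices are joined by paths of both parities, since they can be linked to an odd cycle by two disjoint paths. So the classes are the components of the spanning subgraph formed by the edges of the bipartite blocks.

Colour the blocks one at a time, so that each new block meets the coloured part in one vertex. Use only two colours on each bipartite block. Permute the colours of each new block so that it agrees at the shared vertex and, if it is bipartite, uses the same two colours as any earlier bipartite block at that vertex. Each class then receives at most two colours, and these alternate along its paths. ∎

We call this a *parity colouring*. Suppose that $H$ is an induced subgraph of $G$, that $z,z'\in N(H)$ are distinct, and that all $z$–$z'$ paths through $H$ have the same parity. Then every vertex of $N_H(z)$ is equivalent to every vertex of $N_H(z')$. So in a parity colouring of $H$:

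> **(∗)** The sets $N_H(z)$ and $N_H(z')$ lie in one class, each is monochromatic, and their colours agree exactly when the $z$–$z'$ paths through $H$ are even.

**Lemma 5.** *Suppose that $\{u,v\}$ separates a 4-critical graph $G$, and let $X$ be a component of $G-\{u,v\}$. Then there are $u$–$v$ paths of both parities through $X$.*

**Proof.** Otherwise, by (∗), $X$ has a 3-colouring in which $N_X(u)$ and $N_X(v)$ are each monochromatic. Take any 3-colouring of $G-X$. Of the six permutations of the colours on $X$, two cause a conflict at $u$ and two cause a conflict at $v$. Any other permutation gives a 3-colouring of $G$, a contradiction. ∎

## 3. Proof of Proposition 2

Suppose that $G$ is a counterexample. By criticality it contains no $K_4$. There is an integer $l\ge2$ such that
$$\text{any two odd cycles of } G \text{ differ in length by } 0 \text{ or } 2l. \tag{1}$$

Applying (F3) in $G-v$ to three neighbours of a vertex $v$ shows that $G$ has an even cycle. Choose an even cycle $Z$ and a component $H$ of $G-Z$ so that $H$ has as many vertices as possible and, subject to this, $Z$ is as short as possible. We take $H$ to be empty if $Z$ is spanning.

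Label the vertices of $Z$ in order by $\mathbb Z_{2m}$, and put $W=N(H)\subseteq V(Z)$. By the maximality of $H$,
$$\text{every even cycle in } G-H \text{ contains all of } W. \tag{2}$$

An *ear* is a path through $G-Z$ between two distinct vertices $z,z'$ of $Z$. It is *straight* if its length is congruent to $z-z'$ modulo 2, and *twisted* otherwise.

**Step 1.** *$Z$ has at most one chord, and the ends of a chord have the same parity.*

By the choice of $Z$, there is no shorter even cycle in $G[V(Z)]$. So the ends of each chord have the same parity. Consequently, every cycle in $G[V(Z)]$ that uses exactly two chords is even.

Two non-crossing chords would lie on such a cycle shorter than $Z$. Two crossing chords would lie on two such cycles of total length $|Z|+4$. One of these is shorter than $Z$ unless $|Z|=4$, and in that case $G$ contains $K_4$. This proves Step 1.

Since $\delta(G)\ge3$, it follows that $H$ is non-empty. By 2-connectivity, $|W|\ge2$.

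**Step 2.** *$H=G-Z$. Hence $W$ contains every vertex of $Z$ that is not an end of a chord.*

Suppose that $G-Z$ has another component $H'$. We first find a straight ear through $H'$. If $|N(H')|=2$, Lemma 5 provides one. Otherwise, attach three vertices of $N(H')$ as leaves to a spanning tree of $H'$. The three tree paths between these leaves have even total length, so they are not all twisted.

Let this straight ear have ends $u,v$. Together with $Z$, it gives three internally disjoint $u$–$v$ paths of the same parity in $G-H$. Any two of them form an even cycle, so $W=\{u,v\}$ by (2).

By (F2), $uv$ is not an edge, and $G-\{u,v\}$ has just one component $X$ besides $H$. The three paths therefore give $u$ three distinct neighbours in $X$. By (F3), there is an even cycle in $G[V(X)\cup\{u\}]$. It misses $v$, contradicting (2).

**Step 3.** *$|Z|=4$, and $W$ consists of two opposite vertices of $Z$.*

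Define a graph $\Gamma$ on $W$ by joining two vertices when all ears between them are straight. A twisted ear from $z$ to $z+d$, where $0<d<2m$, closes an odd cycle with each of the two arcs of $Z$. These cycles differ in length by $|2m-2d|$. Hence, by (1),
$$\text{the non-neighbours of } z \text{ in } \Gamma \text{ lie in } \{z+m-l,\ z+m,\ z+m+l\}. \tag{3}$$
Fix a parity colouring of $H$. Statement (∗) applies to the ends of every edge of $\Gamma$.

Suppose that $\Gamma$ is connected. By (∗), all neighbours of $Z$ in $H$ lie in one class. Also by (∗), we can name the colours so that the neighbours of even vertices of $Z$ have colour 1 and the neighbours of odd vertices have colour 2. Give the even vertices of $Z$ colour 2 and the odd vertices colour 1. If there is a chord, recolour one of its ends with colour 3. This 3-colours $G$, a contradiction.

So $W$ splits into non-empty sets $W_0,W_1$ with no edge of $\Gamma$ between them. By (3), each has at most three elements. By Step 2, $2m-2\le|W|\le6$, so $m\le4$.

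If $m=2$, then (1) allows twisted ears only between opposite vertices, and Step 3 follows.

Suppose that $m\in\{3,4\}$. If $m=3$, then $Z$ has no chord, since a chord would give a 3-cycle and a 5-cycle, contrary to (1). In both cases, therefore, $|W|=6$, and
$$W_1=\{z+m-l,\ z+m,\ z+m+l\}\qquad\text{for each } z\in W_0 .$$
Summing the elements of $W_1$ shows that $3z$ has the same value modulo $2m$ for all three $z\in W_0$. Hence $m=3$, and $W_0,W_1$ are the two parity classes of the chordless hexagon $Z$.

By (3), each $W_i$ is a clique of $\Gamma$. So by (∗), all neighbours of $W_i$ in $H$ have one colour $c_i$. Give all of $W_0$ a colour $c\ne c_0$, and all of $W_1$ a colour outside $\{c,c_1\}$. This again 3-colours $G$, a contradiction.

**Step 4.** *The remaining case.*

We now have $Z=uavbu$ with $W=\{u,v\}$, and $ab$ is the unique chord. Let $G'=G-\{a,b\}$. It suffices to 3-colour $G'$ so that $u$ and $v$ get the same colour, because $a$ and $b$ can then take the other two.

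A $u$–$v$ path in $G'$ has some length $q\ge2$, and it extends to cycles of lengths $q+2$ and $q+3$ in $G$. Since $G$ has a triangle, it follows that $L(G)=\{3,p+3\}$ for some even $p$, and that every such path has length $p$ or $p+1$. By Lemma 5, length $p$ occurs.

Define the *level* of a vertex to be its distance from $u$ in $G'$, so that $v$ has level $p$. Call an edge of $G'$ *flat* if its ends have the same level.

Each flat edge lies on a cycle of $G$ together with $ab$, by 2-connectivity, and hence on a $u$–$v$ path of $G'$. Choose one such path for each flat edge, and orient the edge $x\to y$ in the direction of that path. The path has length at most $p+1$, so each of its other edges goes up one level. In particular, there is a strictly ascending path, possibly trivial, from $y$ to $v$.

Let $T$ be the set of tails of flat edges. It contains neither $u$ nor $v$. We claim that $T$ is independent. Suppose that $x\to y$ and $x'\to y'$ are flat edges with $x$ adjacent to $x'$.

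- If $x$ and $x'$ have different levels, assume that $x'$ is higher, and let $Q=yxx'y'$.
- If they have the same level, we cannot have both $y=x'$ and $y'=x$, since each edge has only one orientation. Assume that $y'\ne x$, and let $Q=xx'y'$.

In either case, $Q$ never descends and has exactly two flat edges. Precede it by a shortest path from $u$, and follow it by the ascending path from $y'$ to $v$. The result is a $u$–$v$ path of length $p+2$, which is impossible. So $T$ is independent.

Give $T$ colour 3, and colour all other vertices of $G'$ with 1 or 2 according to the parity of their level. This is a proper colouring. Since $p$ is even, $u$ and $v$ get the same colour. Thus $G$ is 3-colourable, a contradiction. ∎

## 4. Proof of Proposition 3

Call a cycle $C$ *peripheral* if it is induced and $G-C$ is connected. In a 4-critical graph, every vertex of such a cycle has a neighbour outside it.

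**Lemma 6.** *Let $G$ be 4-critical, and let $S$ be a non-empty connected subgraph such that $G-S$ is not bipartite. Then $G$ has a peripheral odd cycle disjoint from $S$.*

**Proof.** Extend $S$ to a maximal connected induced subgraph $H$ such that $G'=G-H$ is not bipartite. Let $C=x_0x_1\dots x_{n-1}x_0$ be a shortest odd cycle of $G'$; it is induced. By maximality, $G'-w$ is bipartite for each $w\in N(H)$. Hence $N(H)\subseteq V(C)$, and we may assume that $x_0\in N(H)$.

Let $(A,B)$ be a bipartition of $G'-x_0$ with $x_1\in A$. In $G'$, split $x_0$ into a vertex $s$ joined to its neighbours in $A$ and a vertex $t$ joined to its neighbours in $B$. The resulting graph is bipartite, and every $s$–$t$ path in it corresponds to an odd cycle of $G'$. So $sx_1\dots x_{n-1}t$ is a shortest $s$–$t$ path.

Fold this bipartite graph onto that path, whose positions we number $0,\dots,n$. Send a vertex at distance $i\le n$ from $s$ to position $i$. Send every other vertex to whichever of the positions $n-1$ and $n$ lies on its own side of the bipartition. After identifying $s$ and $t$ again, we obtain a homomorphism $G'\to C$ that fixes $C$ pointwise.

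Since $N(H)\subseteq V(C)$, every 3-colouring of $G[V(H)\cup V(C)]$ extends to $G$ by this homomorphism. By criticality, $H=G-C$. ∎

Now suppose that $G$ is 4-critical with $L(G)=\{k,k+2\}$ and $k\ge5$. In particular, $G$ is triangle-free. Lemma 6, with $S$ a single vertex, shows that $G$ has a peripheral odd cycle. Let $C=x_0x_1\dots$ be *any* such cycle, with indices modulo $|C|$, and let $H=G-C$.

**Step 1.** *$|C|=k$.*

Otherwise $C$ is a longest odd cycle. Choose a spanning tree of $H$ and, for each $i$, a neighbour $h_i\in V(H)$ of $x_i$. The tree path from $h_i$ to $h_{i+1}$ is even, since otherwise rerouting the edge $x_ix_{i+1}$ along it gives a longer odd cycle.

So the tree path from $h_i$ to $h_{i+2}$ is also even. It must be trivial, since otherwise rerouting $x_ix_{i+1}x_{i+2}$ along it gives a longer odd cycle. As $|C|$ is odd, all the $h_i$ coincide. This gives a triangle, and Step 1 is proved.

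A *detour* for an edge of $C$ is a path of length 3 through $H$ between the ends of that edge. Since no odd cycle has length $k+4$ or more, we have:

**(a)** Every odd path in $H$ from a neighbour of $x_i$ to a neighbour of $x_{i+1}$ is a single edge.

**(b)** Detours for two different edges of $C$ cannot have disjoint interiors.

**Step 2.** *$H$ is bipartite.*

Suppose that $D$ is an odd cycle in $H$. Take any two disjoint $C$–$D$ paths with interiors outside $C\cup D$, and let $t\ge2$ be their total length. Together with the arcs of $C$ and $D$, they form two odd cycles of total length $k+|D|+2t$. This total is at most $2k+4$, so both paths are single edges.

By 2-connectivity, there are therefore two disjoint $C$–$D$ edges. Any vertex of $C$ not on these edges has a path to $D$ with interior in $H-D$. That path misses one of the two edges, so it too is an edge. Thus each $x_i$ has a neighbour $y_i$ on $D$.

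As $G$ is triangle-free, $y_i\ne y_{i+1}$. By (a), the odd arc of $D$ between them is an edge. So $y_0y_1\dots y_{k-1}y_0$ is a closed walk of odd length $k$. It is a cycle, because $G$ has no shorter odd cycle. The detours $x_0y_0y_1x_1$ and $x_2y_2y_3x_3$ now contradict (b).

Let $(A,B)$ be the bipartition of $H$.

**Step 3.** *No vertex of $C$ has neighbours in both $A$ and $B$.*

Suppose that $o=x_0$ does. Then Lemma 6 applies with $S=C-o$ and gives a peripheral odd cycle $D$ disjoint from $C-o$. By Step 2, $V(C)\cap V(D)=\{o\}$. Steps 1 and 2 also hold for $D$, so the roles of $C$ and $D$ are symmetric. Write $D=y_0y_1\dots y_{k-1}y_0$, with $y_0=o$ and indices modulo $k$.

The path $D-o$ is odd, so $y_1$ and $y_{-1}$ lie on opposite sides of $H$. Let $w\in N_H(x_1)$ and $w'\in N_H(x_{-1})$. Neither is $y_1$ or $y_{-1}$, as there are no triangles. By (a), each is adjacent to exactly one of $y_1,y_{-1}$, namely the one on the opposite side of $H$.

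If $w$ and $w'$ lay on different sides, we would obtain detours for $ox_1$ and $ox_{-1}$ with disjoint interiors, contrary to (b). Hence all of $N_H(x_1)\cup N_H(x_{-1})$ lies on one side. Reversing $D$ if necessary, we get (i) below. By symmetry, reversing $C$ if necessary, we also get (ii).

**(i)** Every neighbour of $x_1$ or $x_{-1}$ outside $C$ is adjacent to $y_1$ and not to $y_{-1}$.

**(ii)** Every neighbour of $y_1$ or $y_{-1}$ outside $D$ is adjacent to $x_1$ and not to $x_{-1}$.

A neighbour of $x_{-1}$ outside $C$ is adjacent to $y_1$ by (i), and so it lies on $D$ by (ii). Since $D$ is induced, it is $y_2$. Thus $x_{-1}y_2$ is an edge, and symmetrically so is $y_{-1}x_2$.

If $x_1$ had a neighbour $w\ne y_2$ outside $C$, then
$$o\,x_1\,w\,y_1\,y_2\,x_{k-1}\,x_{k-2}\dots x_2\,y_{-1}\,o$$
would be a cycle of length $k+4$. So $N(x_1)=\{o,x_2,y_2\}$. Symmetrically, $N(y_1)=\{o,x_2,y_2\}$, which contradicts (F1).

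**Step 4.** *The final contradiction.*

Colour $A$ with 1 and $B$ with 2. By Step 3, each vertex of $C$ has a list of two available colours. Suppose that two consecutive lists differ, say those of $x_{k-1}$ and $x_0$. Give $x_0$ a colour that is unavailable at $x_{k-1}$, and colour $x_1,\dots,x_{k-1}$ greedily. This 3-colours $G$. So all lists are equal, and we may assume that $N(C)\subseteq A$.

The set $B\cup\{x_0\}$ is now independent, so deleting it leaves a non-bipartite graph. That graph is induced by the path $x_1\dots x_{k-1}$ and the independent set $A$. Hence some vertex of $A$ has neighbours $x_r,x_s$ with $1\le r<s\le k-1$ and $s-r$ odd. This gives an odd cycle of length $s-r+2\ge k$, so $r=1$ and $s=k-1$.

By rotation, for every $i$ there is a vertex $a_i\in A$ adjacent to $x_{i-1}$ and $x_{i+1}$. It has no other neighbour on $C$: it is not adjacent to $x_i$, and replacing $x_i$ by $a_i$ gives a shortest odd cycle, which is induced. So the $a_i$ are distinct. Since $k$ is odd,
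$$M=x_0\,a_1\,x_2\,a_3\dots x_{2k-2}\,a_{2k-1}\,x_0\qquad(\text{indices modulo } k)$$
is a cycle of length $2k$ through all the $x_i$ and all the $a_i$.

Let $P$ be shortest among the paths in $H$ that join two distinct vertices $a_i$. Then $|P|\ge2$ is even, and $P$ meets $M$ only in its ends. Both arcs of $M$ between these ends contain vertices of $C$, so some edge $e$ of $C$ joins the interiors of the two arcs.

The ends of $P$ and $e$ cut $M$ into four arcs. Each runs from some $a_i$ to some $x_j$ and is therefore odd. Each pair of opposite arcs thus forms an odd cycle with $P$ and $e$. These two odd cycles have total length
$$2k+2|P|+2\ \ge\ 2k+6,$$
although neither is longer than $k+2$. This contradiction proves Proposition 3, and with it Theorem 1. ∎
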